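\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dFl}{\mathrm{dFl}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\teq}{\mathrel{\overset{=}{\to}}}

\title{Homotopy and stability for directed flag complexes\\ beyond triangle-collapsing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaplin, Harrington and Tillmann introduced a homotopy relation for triangle-collapsing digraph maps under which the homology of the directed flag complex is invariant. They deduced that persistent directed flag homology is stable to edge subdivision for acyclic digraphs. We extend both results. Every weak digraph map acts on directed flag complexes once the vertices of the target at which it is not triangle-collapsing are doubled. This action is invariant under a coarser homotopy relation, which becomes complete after barycentric subdivision. In a range of degrees, vertices already present in the target can replace the doubles. As a result, the subdivision theorem extends to weighted digraphs with directed cycles, with an optimal range of degrees and an optimal constant that does not grow with the degree. In particular, for every weighted digraph, the barcode in each degree converges linearly as the edges are subdivided. We also obtain a Gromov--Hausdorff stability theorem for densely sampled quasimetric spaces.
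\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The directed flag complex $\dFl(G)$ of a digraph $G$ has one simplex for each directed clique. Its homology is widely used to summarise networks, notably in neuroscience~\cite{MV,Reimann}. The vertices of a clique must be distinct. This keeps the complex finite, but it also means that a digraph map can send a clique $uvw$ to a word $aba$ that is not a simplex. Two questions follow. Which digraph maps act on homology, and when do two of them act in the same way? For which weighted digraphs is the persistent homology insensitive to how the edges are sampled?

The closest earlier work is that of Chaplin, Harrington and Tillmann~\cite{CHT}. They restrict to \emph{triangle-collapsing} maps, for which the problem above does not occur. Their main result~\cite[\S5.2]{CHT} describes the one-step homotopies from $f$ to $g$ by two conditions:
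\begin{enumerate}
\item[(1)] if $u\teq v$ then $f(u)\teq g(v)$;
\item[(2)] if $u\to v$ and $f(u)=g(v)$ then $f(u)=f(v)=g(u)=g(v)$.
\end{enumerate}
Maps related in this way agree on homology. This gives a generic stability theorem, and a bound for the effect of subdividing the edges of a weighted directed acyclic graph (DAG)~\cite[\S6.2]{CHT}. They also show that the construction is not functorial for all weak digraph maps, and that subdividing a directed cycle can move the barcode infinitely far~\cite[\S\S5.3, 6.3]{CHT}.

These difficulties disappear if vertices may be repeated, as in Turner's ordered tuple complex~\cite{Turner}, and path homology is likewise stable~\cite{KK}. Both, however, are different invariants. For symmetric digraphs, the effect of forbidding repetition is described by the theory of injective words~\cite{Farmer,BW,CLM}. Caputi and Menara~\cite{CM} compare the two kinds of complex for reachability preorders. Our results rest on a comparison that is valid for arbitrary digraphs.

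\subsection{Summary}
Given a set $B$ of vertices of a digraph $H$, we impose triangle-collapsing and condition (2) only at vertices outside $B$. This gives a larger class of maps $G\to H$ and a coarser relation $\simeq_B$ (Section~\ref{sec:words}). The case $B=\emptyset$ is the setting of~\cite{CHT}. When $B=V(H)$, all weak digraph maps are allowed and only condition (1) remains.

Let $H^B$ be obtained from $H$ by replacing each $x\in B$ with an edge $x^-\to x^+$. We show that two copies of a vertex can simulate any number of repetitions (Theorem~\ref{thm:double}). Hence each map $f$ in the larger class induces $f_\#\colon|\dFl(G)|\to|\dFl(H^B)|$. For finite $G$, Theorem~\ref{thm:main} states that
\[
f_\#\simeq g_\#\quad\Longleftrightarrow\quad f\lambda^n\simeq_B g\lambda^n\text{ for some }n\ge0,
\]
where $\lambda$ is the last-vertex map of the barycentric subdivision. Taking $B=\emptyset$ gives the invariance theorem of~\cite{CHT} together with a converse. The converse is an application of Kan's theory~\cite{Kan}.

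In Section~\ref{sec:ears} we show that no doubling is needed in degrees $k<m$, provided the vertices of $B$ lie on paths, with at least $m$ edges, of nearly interchangeable vertices. No vertex has to move more than two steps along its path, whatever the degree (Theorem~\ref{thm:ear}). The spaces of positions used in the proof are modelled on Abrams' discretised configuration spaces~\cite{Abrams,PS}.

Section~\ref{sec:stability} contains the applications to persistence. Let $G_S$ be obtained from a weighted digraph $G$ by subdividing a set $F$ of edges. Let $\kappa(e)\in\{0,1,2\}$ count the endpoints of $e$ that lie on directed cycles. If the edges of $F$ with $\kappa=2$ form unbranched paths with at least $m\geq2$ edges each, then Theorem~\ref{thm:subdiv} gives
\[
d_I\big(\Ho_k\dFl(\SP(G)),\,\Ho_k\dFl(\SP(G_S))\big)\le\max_{e\in F}2^{\kappa(e)}w(e)\qquad\text{for all }k<m.
\]
For a DAG the hypothesis is vacuous and the bound is exactly that of~\cite{CHT}. The distance can be infinite for $k=m$, and the factor $4$ cannot be lowered (Section~\ref{sec:sharp}). The same argument proves convergence under subdivision for every weighted digraph (Corollary~\ref{cor:converge}). We also extend the generic stability theorem (Corollary~\ref{cor:generic}) and prove Gromov--Hausdorff stability up to a sampling error (Corollary~\ref{cor:GH}). We do not claim that the constant in this last result is optimal.

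\subsection{Notation}
Digraphs have no loops, but may have reciprocal edges. We write $u\teq v$ if $u=v$ or $u\to v$. A \emph{weak digraph map} is a vertex map preserving $\teq$, and $H[V]$ is the subgraph induced on $V$. Homology $\Ho_k$ has coefficients in a fixed field. Filtrations are indexed by $t\ge0$, and $d_I$ is the interleaving distance. For subsets of a totally ordered set, $U<U'$ means that every element of $U$ is less than every element of $U'$.

\section{Flag complexes with free vertices}\label{sec:words}

\subsection{Word complexes}
A \emph{word complex} is a set of non-empty finite words that is closed under deleting a letter and under repeating a letter in place. It is a simplicial set, whose non-degenerate simplices are the words with no two equal adjacent letters. A \emph{map} of word complexes is a map on letters that sends words to words. An ordered simplicial complex generates a word complex with the same homology, and we identify the two.

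\begin{defin}
Let $H$ be a digraph and let $B\subseteq V(H)$ be a set of \emph{free} vertices. The word complex $\dFl(H;B)$ consists of the words $v_0\dots v_n$ such that $v_i\teq v_j$ for $i\le j$, and such that the occurrences of each letter outside $B$ are consecutive.
\end{defin}

Thus $\dFl(H;\emptyset)=\dFl(H)$, while $\OT(H):=\dFl(H;V(H))$ is Turner's complex. We write $j\colon\dFl(H)\to\dFl(H;B)$ for the inclusion.

\begin{rem}\label{rem:acyclic}
Declaring a vertex free does not change the complex if that vertex lies on no reciprocal edge.
\end{rem}

A weak digraph map $f\colon G\to H$ is a map $\dFl(G)\to\dFl(H;B)$ exactly when every directed clique $uvw$ with $f(u)=f(w)\notin B$ satisfies $f(v)=f(u)$. We then call $f$ \emph{$B$-collapsing}. The $\emptyset$-collapsing maps are the triangle-collapsing maps of~\cite{CHT}.

\subsection{One-step homotopies}
\begin{defin}
Let $Y$ be a word complex and let $f,g\colon Y\to\dFl(H;B)$ be maps. There is a \emph{one-step $B$-homotopy} from $f$ to $g$ if, for every word $uv\in Y$ (including those with $u=v$),
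\begin{enumerate}
\item[(1)] $f(u)\teq g(v)$;
\item[(2$_B$)] if $f(u)=g(v)\notin B$ then $f(u)=f(v)=g(u)=g(v)$.
\end{enumerate}
We write $\simeq_B$ for the equivalence relation that these generate.
\end{defin}

\begin{lemma}\label{lem:prism}
There is a one-step $B$-homotopy from $f$ to $g$ if and only if there is a simplicial homotopy $Y\times\Delta^1\to\dFl(H;B)$ from $f$ to $g$.
\end{lemma}
\begin{proof}
A simplicial homotopy exists exactly when $f(v_0)\dots f(v_i)g(v_{i+1})\dots g(v_n)$ lies in $\dFl(H;B)$ for all $v_0\dots v_n\in Y$ and all $i$. The words $uv$, $uuv$ and $uvv$ show that (1) and (2$_B$) are necessary.

Conversely, (1) provides the required edges. Suppose that $z\notin B$ occupies positions $p<q$. If $q\le i$ or $p>i$, the letters in between equal $z$ because $f$ and $g$ are maps. Otherwise (2$_B$) shows that both $f$ and $g$ send both $v_p$ and $v_q$ to $z$. They therefore send every letter in between to $z$.
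\end{proof}

The next lemma abstracts the two-step homotopy used for subdivisions in~\cite[\S6.2]{CHT}.

\begin{lemma}\label{lem:slide}
Let $\alpha\colon Y\to\dFl(H;B)$ be a map such that $uv\in Y$ and $\alpha(u)=\alpha(v)\notin B$ imply $u=v$. Let $\beta$ and $\gamma$ be maps on letters, each of which agrees with $\alpha$ wherever its own value lies outside $B$. Suppose that, for all $uv\in Y$,
\[
\beta(u)\teq\beta(v)\qquad\text{and}\qquad\gamma(u)\teq z\ \text{ for each }z\in\{\alpha(v),\beta(v),\gamma(v)\}.
\]
Then $\beta$ is a map $Y\to\dFl(H;B)$, and $\alpha\simeq_B\beta$.
\end{lemma}
\begin{proof}
If $uvw\in Y$ and $\beta(u)=\beta(w)\notin B$, then $\alpha(u)=\alpha(w)\notin B$. Hence $\alpha(v)=\alpha(u)$ and so $u=v$. Thus $\beta$ is a map, and so is $\gamma$. Similarly, if $uv\in Y$ and $\gamma(u)\notin B$ equals $\alpha(v)$ or $\beta(v)$, then $u=v$. So there are one-step $B$-homotopies from $\gamma$ to $\alpha$ and from $\gamma$ to $\beta$.
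\end{proof}

\section{Homotopies for weak digraph maps}

\subsection{Doubling vertices}
In this section $B$ is finite and carries a total order.

\begin{defin}
The digraph $H^B$ is obtained from $H$ by replacing each $x\in B$ with two vertices $x^-,x^+$. Both inherit all the edges of $x$, and they are joined by the single edge $x^-\to x^+$. Let $i\colon H\to H^B$ be the inclusion with $x\mapsto x^-$, and let $c\colon\dFl(H^B)\to\dFl(H;B)$ be the collapse $x^\pm\mapsto x$.

A vertex of $H^B$ is \emph{below} $x\in B$ if it is undoubled, or if it is $y^\pm$ with $y<x$. The subcomplex $E(H,B)\subseteq\dFl(H^B)$ consists of the directed cliques in which, for each $x\in B$, at most one letter between $x^-$ and $x^+$ is below $x$. (There is no condition at $x$ unless both copies occur.)
\end{defin}

\begin{theorem}\label{thm:double}
The collapse $c\colon E(H,B)\to\dFl(H;B)$ is a homotopy equivalence on geometric realisations.
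\end{theorem}
\begin{proof}
We use induction on $|B|$, for all $H$ at once. The case $B=\emptyset$ is trivial. Let $x=\max B$. The \emph{trace} of a word is what remains after deleting every $x$ and $x^\pm$. A gap of a trace, possibly at one of its ends, is \emph{open} if every earlier letter has an edge to $x$ and $x$ has an edge to every later letter. The open gaps are consecutive, and the empty trace has one.

Let $H_x$ be the subgraph induced on the neighbours of $x$, with the edges $u\to v$ removed for which $u\not\to x$ and $x\not\to v$. A word of $H-x$ has an open gap if and only if it is a word of $H_x$. Indeed, the forward direction is immediate. For the reverse, take the gap after the last letter $v$ with $x\not\to v$, or the first gap if there is no such letter.

Let $C\subseteq\dFl(H;B)$ and $C'\subseteq E(H,B)$ consist of the words whose trace has an open gap. They contain all words involving $x$ or $x^\pm$. With $B_x=B\cap V(H_x)$, we therefore have pushouts along inclusions
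\begin{align*}
\dFl(H;B)&=\dFl(H-x;B\setminus x)\cup_{\dFl(H_x;B_x)}C,\\
E(H,B)&=E(H-x,B\setminus x)\cup_{E(H_x,B_x)}C'.
\end{align*}
Here we use that $x^\pm$ is not below any element of $B$. The collapse respects these decompositions. By induction and the gluing lemma, it suffices to show that $C$ and $C'$ are contractible.

A non-degenerate simplex $\sigma\ne x$ of $C$ is determined by its trace $w$ and the set $J$ of open gaps that contain an $x$. If an open gap lies between two equal letters, then the preceding gap is also open. So the first open gap $s$ does not lie between equal letters. Adding $s$ to $J$ is therefore a bijection $\sigma\mapsto\sigma^+$ from the non-degenerate simplices with $s\notin J$ to those with $s\in J$. Attach the pairs $(\sigma,\sigma^+)$ to the vertex $x$, ordered by the length of $w$ and then by $|J|$. Every face of $\sigma^+$ other than $\sigma$ either reduces to a simplex with a shorter trace, or is some $\tau^+$ with the same trace and a smaller $J$. Each attachment thus fills a horn, and $C$ is contractible.

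For $C'$, start from the edge $x^-x^+$ and attach cliques in order of the length of their trace. Fix a non-empty trace $w$ with open gaps $1,\dots,n$, and write $x^\pm_s$ for $x^\pm$ inserted in gap $s$. Every letter of $w$ is below $x$, so $x^-$ and $x^+$ can occur together only in equal or adjacent gaps. The cliques with trace $w$ are therefore exactly those in the list of pairs
\[
(w,\;x_1^+),\quad(x_1^-,\;x_1^-x_1^+),\quad(x_2^+,\;x_1^-x_2^+),\quad(x_2^-,\;x_2^-x_2^+),\quad\dots,\quad(x_n^-,\;x_n^-x_n^+).
\]
In this order, each pair fills a horn. So $C'$ is contractible.
\end{proof}

Composing a homotopy inverse of $c$ with the inclusion of $E(H,B)$ gives a homotopy class
\[
h\colon|\dFl(H;B)|\to|\dFl(H^B)|.
\]

\begin{lemma}\label{lem:h}
We have $ch\simeq\mathrm{id}$ and $hj\simeq i$. Let $\phi\colon H\to K$ be an injective digraph map that restricts to an order-preserving map $B\to B'$. Define $\phi^+\colon H^B\to K^{B'}$ by $x^\pm\mapsto\phi(x)^\pm$ for $x\in B$, and by $v\mapsto i\phi(v)$ otherwise. Then $h\phi\simeq\phi^+h$.
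\end{lemma}
\begin{proof}
The first claim holds by definition. If $\phi^+(\ell)$ is below $\phi(x)$, then $\ell$ is below $x$. So $\phi^+$ maps $E(H,B)$ into $E(K,B')$, and it commutes with the collapses. This proves the last claim. The claim $hj\simeq i$ is the special case of the identity map from $(H,\emptyset)$ to $(H,B)$.
\end{proof}

\subsection{Invariance and its converse}
Let $\Sd\,G$ be the poset of directed cliques of $G$, viewed as a transitive digraph. Its directed flag complex is the barycentric subdivision of $\dFl(G)$. Sending a clique to its last vertex defines a triangle-collapsing map $\lambda\colon\Sd\,G\to G$, which is a homotopy equivalence on realisations. For a $B$-collapsing map $f\colon G\to H$, put $f_\#=h\circ|f|$.

\begin{theorem}\label{thm:main}
Let $f,g\colon G\to H$ be $B$-collapsing weak digraph maps.
\begin{enumerate}
\item If $f$ is triangle-collapsing, then $f_\#$ is the usual map induced by $if\colon G\to H^B$.
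\item If $f\simeq_Bg$, then $f_\#\simeq g_\#$. In particular, $f_\#$ and $g_\#$ agree on homology.
\item If $G$ is finite, then $f_\#\simeq g_\#$ if and only if $f\lambda^n\simeq_Bg\lambda^n\colon\Sd^nG\to H$ for some $n\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 2 follow from Lemmas~\ref{lem:h} and~\ref{lem:prism}. The `if' direction of part 3 follows from part 2, since $\lambda$ is a homotopy equivalence.

Suppose that $f_\#\simeq g_\#$. Applying $c$, we see that $|f|\simeq|g|$ as maps into $|Y|$, where $Y=\dFl(H;B)$. We use Kan's theorem~\cite{Kan}: the right adjoint $\Ex$ of subdivision gives inclusions $Y\to\Ex\,Y\to\Ex^2Y\to\cdots$, adjoint to the last-vertex maps, whose union is a Kan complex weakly equivalent to $Y$. Put $P=\Sd\,G$. As $P$ is finite, $f\lambda$ and $g\lambda$ are joined by a simplicial homotopy $\dFl(P\times\{0<1\})\to\Ex^nY$ for some $n$. Its adjoint is a map
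\[
\Phi\colon\dFl\big(\Sd^n(P\times\{0<1\})\big)\to Y,\qquad\Phi\circ\Sd^n\iota_0=f\lambda^{n+1},\quad\Phi\circ\Sd^n\iota_1=g\lambda^{n+1},
\]
where $\iota_0\le\iota_1$ are the two inclusions of $P$.

Comparable poset maps are simplicially homotopic. By Lemma~\ref{lem:prism}, it remains to join $\Sd^n\iota_0$ to $\Sd^n\iota_1$ by a zigzag of comparable maps. This is standard (compare~\cite{Barmak}), as follows. Given $\alpha\le\beta$ on a finite poset, change $\alpha$ into $\beta$ one element at a time, from the top down. For consecutive maps $\alpha',\beta'$ and any chain $\sigma$, the set $\alpha'(\sigma)\cup\beta'(\sigma)$ is a chain. This defines a common upper bound for $\Sd\,\alpha'$ and $\Sd\,\beta'$. Hence $\Sd$ preserves zigzags, and we iterate.
\end{proof}

\begin{rem}
The target cannot simply be left unchanged. On a reciprocal pair of edges, the identity and a constant map satisfy condition (1), but they differ on $\Ho_1$.
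\end{rem}

\section{Homotopies along ears}\label{sec:ears}
We now replace the doubles by vertices that are already present. For the application to subdivision, we allow a digraph to have further points between its vertices of interest.

\subsection{Ear systems}
\begin{defin}
Let $X$ be a set, let $V\subseteq X$ be finite and let $m\ge2$. An \emph{ear system of length $m$} on $(X,V)$ is a finite family of totally ordered subsets $T\subseteq X$, called \emph{ears}, with the following properties.
\begin{enumerate}
\item For each ear, $T\cap V=\{x_0<\dots<x_l\}$, where $l=l(T)\ge m$, $x_0=\min T$ and $x_l=\max T$.
\item The interior $T^\circ=T\setminus\{x_0,x_l\}$ meets no other ear.
\item We have $X=V\cup B$, where $B$ is the union of the interiors.
\end{enumerate}
For $x\in T^\circ$, let $N(x)$ be the set of $y\in T$ such that at most one point of $V$ lies strictly between $x$ and $y$. For $x\notin B$, let $N(x)=\{x\}$.
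\end{defin}

Different ears may share endpoints. For $x\in T^\circ$, note that $x_a\in N(x)$ exactly when $x_{a-2}\le x\le x_{a+2}$, where a bound with an index out of range is ignored.

\begin{defin}
A pair of digraphs $H\subseteq H'$ on $X$ is \emph{compatible} with the ear system if the following holds.
\begin{itemize}
\item[$(*)$] If $x\teq y$ in $H$, $x'\in N(x)$ and $y'\in N(y)$, then $x'\teq y'$ in $H'$, except possibly when $x\le y$ are interior points of one ear and $x'>y'$.
\end{itemize}
\end{defin}

\begin{theorem}\label{thm:ear}
Let $H\subseteq H'$ be compatible with an ear system of length $m$, and let $k<m$. There is a linear map
\[
\theta\colon\Ho_k\dFl(H;B)\to\Ho_k\dFl(H'[V])
\]
such that both composites
\[
\Ho_k\dFl(H[V])\xrightarrow{\ \theta j_*\ }\Ho_k\dFl(H'[V])\qquad\text{and}\qquad\Ho_k\dFl(H;B)\xrightarrow{\ j_*\theta\ }\Ho_k\dFl(H';B)
\]
are induced by inclusion. The map $\theta$ is natural for inclusions of compatible pairs.
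\end{theorem}

The theorem and Lemma~\ref{lem:prism} give an invariance statement with no doubling.

\begin{cor}
Suppose also that $X=V$. Every $B$-collapsing map $f\colon G\to H$ induces a map $\theta f_*\colon\Ho_k\dFl(G)\to\Ho_k\dFl(H')$ that depends only on the $\simeq_B$-class of $f$. If $f$ is triangle-collapsing, this is the usual induced map.
\end{cor}

One may take $H'=H$ if, for example, the ears are disjoint and each is a transitive tournament whose vertices all have the same in- and out-neighbours outside it. In the rest of this section we fix $H\subseteq H'$ and $k<m$.

\subsection{Models and placements}
\begin{defin}
A \emph{model} $P$ consists of the following data:
\begin{itemize}
\item a finite totally ordered set $P_T$ for each ear $T$;
\item a non-empty \emph{territory} $I(p)\subseteq T^\circ$ for each $p\in P_T$;
\item a totally ordered set $B_P\subseteq\bigcup_TP_T$ of free letters.
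\end{itemize}
The \emph{letters} of $P$ are the elements of the sets $P_T$, together with the points $v\notin B$, for which $I(v)=\{v\}$. The \emph{list} of a letter is $L(p)=V\cap\bigcap_{x\in I(p)}N(x)$.

The digraph $H(P)$ on the letters has an edge $p\to q$ if there are \emph{witnesses} $x\in I(p)$ and $y\in I(q)$ with $x\teq y$ in $H$. When $p>q$ lie in the same $P_T$, we require in addition that $x>y$.
\end{defin}

For $p=q$ we take any $x=y\in I(p)$ as witnesses. In all cases,
\begin{equation}\label{eq:witness}
\text{if the witnesses of $p\teq q$ are interior points $x\le y$ of one ear, then $p\le q$.}
\end{equation}
A map of letters that fixes $X\setminus B$, weakly preserves the order on each $P_T$ and enlarges territories is a weak digraph map. We call it an \emph{embedding} if it is also injective and restricts to an order-preserving map of free letters.

Let $P^+$ be obtained from $P$ by replacing each free letter $q$ with two consecutive non-free letters $q^-<q^+$, both with territory $I(q)$. Then $H(P)^{B_P}\subseteq H(P^+)$. We call $P$ \emph{roomy} if, for each ear $T$, the letters $p_0<p_1<\cdots$ of $P^+_T$ satisfy one of the following:
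\begin{enumerate}
\item[(R1)] there are $l(T)-1$ letters, and $x_{a+1}\in L(p_a)$ for all $a$;
\item[(R2)] there are $l(T)$ letters, and $x_a,x_{a+1}\in L(p_a)$ for all $a$.
\end{enumerate}

\begin{defin}
A \emph{placement} of a directed clique $w$ of $H(P^+)$ is a family of pairwise disjoint non-empty sets $U_p\subseteq L(p)$, indexed by the letters of $w$, such that $U_p<U_q$ whenever $p<q$ lie in the same $P_T^+$. Placements are ordered by inclusion in each coordinate.
\end{defin}

\begin{lemma}\label{lem:place}
If $P$ is roomy and $w$ has at most $m+1$ letters, then the poset of placements of $w$ is contractible.
\end{lemma}
\begin{proof}
We first find a placement by singletons $\{z(p)\}$. Put $z(v)=v$ for $v\notin B$. On an ear of type (R1), put $z(p_a)=x_{a+1}$. On an ear of type (R2) with some letter $p_b$ missing from $w$, put $z(p_a)=x_{a+1}$ for $a<b$ and $z(p_a)=x_a$ for $a>b$. All these positions are interior to the ear.

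Call an ear of type (R2) \emph{full} if all its letters occur in $w$. In that case $w$ has at most one other letter. So no other ear is full, since $m\ge2$, and one endpoint of the full ear is not a letter of $w$. According to which endpoint this is, put $z(p_a)=x_a$ for all $a$, or $z(p_a)=x_{a+1}$ for all $a$.

We now move an arbitrary placement to $z$, one ear at a time, leaving a full ear until last. Within an ear, first run through the letters of $w$ in increasing order, replacing $U_p$ by $\{\min(u,z(p)):u\in U_p\}$. Then run through them in decreasing order, replacing $U_p$ by $\{z(p)\}$.

At each step, the union of the old and new sets $U_p$ still gives a placement. To see this, note that the only new position is $z(p)$. Every smaller letter $q$ already satisfies $\max U_q\le z(q)<z(p)$. For a larger letter $q$, the first pass does not increase $\max U_p$, while in the second pass $U_q=\{z(q)\}$. No letter outside $P_T^+$ can occupy $z(p)$, because either $z(p)\in T^\circ$ or all such letters are already at their positions under $z$.

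The old placement, the union and the new placement are order-preserving functions of the initial placement. So the identity is joined to a constant map by a zigzag of comparable maps.
\end{proof}

Given a placement of $w$, replace each letter $p$ of $w$ by the pairs $(p,x')$ with $x'\in U_p$, in increasing order. As $w$ ranges over the cliques with at most $m+1$ letters, these words form an ordered simplicial complex $W_P$. It has two projections,
\[
\mathrm{Sk}_m\,\dFl(H(P^+))\xleftarrow{\ \pi_1\ }W_P\xrightarrow{\ \pi_2\ }\dFl(H'[V]).
\]
The second is well defined by $(*)$, since~\eqref{eq:witness} and the order on the sets $U_p$ exclude the exceptional case.

Let $P$ be roomy. The placed cliques that contain a given clique $w$ retract onto the placements of $w$, by forgetting the other letters. So $\pi_1$ is a homotopy equivalence, by Lemma~\ref{lem:place} and Quillen's fibre lemma~\cite[Proposition~1.6]{Quillen}. (That lemma says that a poset map is a homotopy equivalence if the preimage of every principal up-set is contractible.) Since $k<m$, passing to the $m$-skeleton does not change $\Ho_k$. We may therefore define
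\[
\theta_P=\pi_{2*}\,\pi_{1*}^{-1}\,h_*\colon\ \Ho_k\dFl(H(P);B_P)\to\Ho_k\dFl(H'[V]).
\]

\begin{lemma}\label{lem:embed}
If $\phi\colon P\to P'$ is an embedding of roomy models, then $\theta_{P'}\phi_*=\theta_P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:h}, $h\phi\simeq\phi^+h$, where $\phi^+\colon P^+\to P'^+$ is an embedding. We have $L(\phi^+p)\subseteq L(p)$. Let $W\subseteq W_P$ consist of the placements that use only these smaller lists. Its fibre over $w$ is the poset of placements of $\phi^+(w)$, so $\pi_1$ restricts to a homotopy equivalence on $W$. The map $\phi^+\colon W\to W_{P'}$ commutes with both projections, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ear}}
For each ear put $n=\lfloor l/2\rfloor$, and cut $T^\circ$ into the $n$ \emph{groups}
\[
(x_0,x_2],\quad(x_2,x_4],\quad\dots,\quad(x_{2n-4},x_{2n-2}],\quad(x_{2n-2},x_l).
\]
Fix a total order on the set of all groups. It will order the free letters of every model below. Let $Q$ be the model with one free letter for each group, whose territory is that group.

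The territory of the letters $p_{2a},p_{2a+1}$ of $Q_T^+$ lies in $[x_{2a},x_{2a+2}]$ if $l$ is even, and in $[x_{2a},x_{2a+3}]$ if $l$ is odd. So (R2) holds in the first case and (R1) in the second, and $Q$ is roomy. Sending each point of $B$ to its group defines a map $\rho\colon\dFl(H;B)\to\dFl(H(Q);B_Q)$. We put $\theta=\theta_Q\rho_*$. All the complexes and maps involved commute with enlarging $H$ and $H'$, so $\theta$ is natural.

\medskip\noindent\textbf{The composite $\theta j_*$.}
Let $P_0$ be the model whose letters are the points of $V$, with singleton territories and no free letters. It satisfies (R1), and $H(P_0)=H[V]$. The placements $U_p=\{p\}$ give a section of $\pi_1$, so $\theta_{P_0}$ is induced by the inclusion $H[V]\subseteq H'[V]$.

We process the groups one at a time, from left to right within each ear. Each step merges the points of $V$ in one group into a single free letter $q$, whose territory is that set of points. Write $\mu\colon P\to P''$ for such a step. Every model that arises is roomy. Indeed, an ear satisfies (R1) unless $l$ is even and its last group has been processed. In that case it satisfies (R2), because its territories are contained in those of $Q$.

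We claim that $\theta_{P''}\mu_*=\theta_P$. If the group contains only one point of $V$, then $\mu$ is an embedding and Lemma~\ref{lem:embed} applies. Otherwise it contains two points, $x=x_{2a+1}$ and $y=x_{2a+2}$. Let $P'$ be obtained from $P''$ by adding, just after $q$, a non-free letter $y$ with territory $\{y\}$.

In $P'^+_T$, the letter $p_b$ has territory $\{x_{2e+1},x_{2e+2}\}$ with $e=\lfloor b/2\rfloor$ when $b\le2a+1$, and territory $\{x_b\}$ when $b\ge2a+2$. So (R2) holds and $P'$ is roomy. There are embeddings $\psi\colon P''\to P'$, the inclusion, and $\phi\colon P\to P'$, which sends $x\mapsto q$ and $y\mapsto y$.

The maps $\psi\mu$ and $\phi$ differ only at $y$. For $u\teq v$ we have $\psi\mu(u)\teq\phi(v)$: this is clear unless $u=v=y$, and $q\to y$ is an edge of $H(P')$. By Lemma~\ref{lem:slide} with $\alpha=\phi$ and $\beta=\gamma=\psi\mu$, the two maps are homotopic. Hence
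\[
\theta_{P''}\mu_*=\theta_{P'}\psi_*\mu_*=\theta_{P'}\phi_*=\theta_P,
\]
as claimed. The final model embeds in $Q$, and the composite of all the steps with this embedding is $\rho|_V$. Therefore $\theta j_*=\theta_{P_0}$.

\medskip\noindent\textbf{The composite $j_*\theta$.}
Let $s$ send the group beginning at $x_{2a}$, and its two copies in $Q^+$, to $x_{2a+1}$. Let $s$ fix the other letters. Then $s$ is weakly order-preserving, $s(p)\in L(p)$, and $s$ takes groups into $B$. By $(*)$ and~\eqref{eq:witness}, it defines maps from $\dFl(H(Q);B_Q)$ and from $\dFl(H(Q^+))$ to $\dFl(H';B)$.

Apply Lemma~\ref{lem:slide} on $W_Q$, with $\alpha=j\pi_2$, $\beta=s\pi_1$ and $\gamma=\min(\alpha,\beta)$. Here the minimum is taken along the ear. For a word $uv$ of $W_Q$, the required edges come from $(*)$, applied to witnesses for $\pi_1(u)\teq\pi_1(v)$. If these witnesses are interior points $x\le y$ of one ear, then~\eqref{eq:witness} gives $\alpha(u)\le\alpha(v)$ and $\beta(u)\le\beta(v)$. Then $\gamma(u)\le\gamma(v)\le\alpha(v),\beta(v)$, so the exception in $(*)$ does not arise. Thus $j\pi_2\simeq s\pi_1$, and
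\[
j_*\theta=s_*c_*h_*\rho_*=(s\rho)_*.
\]
Finally, $s\rho$ is weakly order-preserving on each ear, and $s\rho(x)\in N(x)$. The same argument, with $\alpha$ the inclusion and $\beta=s\rho$, shows that $s\rho$ is homotopic to the inclusion $\dFl(H;B)\to\dFl(H';B)$.\qed

\section{Stability of persistent homology}\label{sec:stability}

\subsection{Generic stability}
Call a morphism $j\colon\cM\to\cN$ of persistence modules an \emph{$\eta$-approximation} if there are natural maps $\theta_t\colon\cN_t\to\cM_{t+\eta}$ such that $\theta j$ and $j\theta$ are the structure maps. In that case $d_I(\cM,\cN)\le\eta$.

\begin{lemma}\label{lem:approx}
If $\cM\to\cN$ and $\cM'\to\cN'$ are $\eta$-approximations and $\cN,\cN'$ are $\delta$-interleaved, then $\cM,\cM'$ are $(\delta+\eta)$-interleaved.
\end{lemma}
\begin{proof}
If $f,g$ interleave $\cN$ and $\cN'$, then $\theta'fj$ and $\theta gj'$ interleave $\cM$ and $\cM'$.
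\end{proof}

\begin{cor}\label{cor:generic}
Let $G_\bullet$ and $G'_\bullet$ be filtrations of finite digraphs. Suppose that their vertex sets carry ear systems of length $m$, with interiors $B$ and $B'$, and that all the pairs $G_t\subseteq G_{t+\eta}$ and $G'_t\subseteq G'_{t+\eta}$ are compatible. Let $f$ and $g$ be vertex maps that give maps
\[
\dFl(G_t;B)\to\dFl(G'_{t+\delta};B')\qquad\text{and}\qquad\dFl(G'_t;B')\to\dFl(G_{t+\delta};B)
\]
for all $t$. Suppose that $gf$ and $fg$ are related to the inclusions by $\simeq_B$ and $\simeq_{B'}$ respectively. Then
\[
d_I\big(\Ho_k\dFl(G_\bullet),\Ho_k\dFl(G'_\bullet)\big)\le\delta+\eta\qquad\text{for all }k<m.
\]
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:ear} with Lemmas~\ref{lem:prism} and~\ref{lem:approx}.
\end{proof}

With no ears, we may take $\eta=0$ and $m$ arbitrary. This is the generic stability theorem of~\cite[\S6.2]{CHT} for filtrations.

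Now let $(X,d)$ be a finite quasimetric space, and let $X_t$ be the digraph with $x\to y$ when $x\neq y$ and $d(x,y)\le t$. Put $\bar d(x,y)=\max\{d(x,y),d(y,x)\}$. Let $\epsilon_k(X)$ be the least $\epsilon$ such that every component of the graph $\{\bar d\le\epsilon\}$ has at least $k+2$ points. Write $2d_{GH}(X,Y)$ for the least distortion of a correspondence between $X$ and $Y$. Turner~\cite[Theorem~21]{Turner} proved that $\Ho_k\OT(X_\bullet)$ and $\Ho_k\OT(Y_\bullet)$ are $2d_{GH}(X,Y)$-interleaved. She also showed that the same statement fails for $\dFl$~\cite[\S5.2]{Turner}. The next result bounds this failure.

\begin{cor}\label{cor:GH}
Let $k\ge1$, and let $X$ and $Y$ be finite quasimetric spaces with at least $k+2$ points each. Then
\[
d_I\big(\Ho_k\dFl(X_\bullet),\Ho_k\dFl(Y_\bullet)\big)\le2d_{GH}(X,Y)+12\max\{\epsilon_k(X),\epsilon_k(Y)\}.
\]
\end{cor}
\begin{proof}
Let $\epsilon=\epsilon_k(X)$. The cube of a finite connected graph has a Hamiltonian path~\cite{Sekanina}. So each component can be listed as $x_0,\dots,x_l$, with $l\ge k+1$ and $\bar d(x_a,x_{a+1})\le3\epsilon$. Insert a duplicate of $x_0$ just after it and a duplicate of $x_l$ just before it, each at distance zero from its original. This gives a set $\tilde X$ and an ear system of length $k+1$ on $(\tilde X,X)$.

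Every point of $N(x)$ is within $6\epsilon$ of $x$ for $\bar d$. By the triangle inequality, $\tilde X_t\subseteq\tilde X_{t+12\epsilon}$ is compatible. Forgetting duplicates gives a map $\dFl(\tilde X_t;B)\to\OT(X_t)$. It is a homotopy equivalence, with inverse the bijection $X\to B$, by Lemma~\ref{lem:slide} with $\beta=\gamma$ moving each endpoint to its duplicate. So Theorem~\ref{thm:ear} shows that $\Ho_k\dFl(X_\bullet)\to\Ho_k\OT(X_\bullet)$ is a $12\epsilon$-approximation. The same applies to $Y$, and we conclude by Turner's theorem and Lemma~\ref{lem:approx}.
\end{proof}

\subsection{Edge subdivision}
Let $G$ be a finite digraph with positive edge weights $w$. In the \emph{shortest-path filtration} $\SP(G)_t$ there is an edge $u\to v$ when $u\ne v$ and some directed path from $u$ to $v$ has length at most $t$. A \emph{subdivision} $S$ of $F\subseteq E(G)$ replaces each $e\in F$ by a directed path of one or more edges with total weight $w(e)$. We write $G_S$ for the result, and $\cM^k(G)=\Ho_k\dFl(\SP(G))$.

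\begin{defin}
An \emph{ear of $G$} is a directed path on distinct vertices whose interior vertices have in-degree and out-degree one. Let $\kappa(e)$ be the number of endpoints of $e$ that lie on directed cycles. For $m\ge2$, the set $F$ is \emph{$m$-admissible} if its edges with $\kappa(e)=2$ can be partitioned into ears with at least $m$ edges each. We put
\[
\delta(F)=\max_{e\in F}2^{\kappa(e)}w(e).
\]
\end{defin}

Fix such a partition. Let $X$ be obtained from $V(G)$ by adding, for each $e\in F$, an open directed interval of length $w(e)$. Let $d$ be the directed path distance on $X$, and let $X_t$ be the associated digraphs, so that $X_t[V(G)]=\SP(G)_t$. Let $B\subseteq X$ be the union of the interiors of the chosen ears, and put $\cN^k_t=\Ho_k\dFl(X_t;B)$.

\begin{prop}\label{prop:continuum}
If $F$ is $m$-admissible and $k<m$, then the inclusion induces a $\delta(F)$-approximation $\cM^k(G)\to\cN^k$.
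\end{prop}
\begin{proof}
Write $\delta=\delta(F)$. By a \emph{track} we mean a chosen ear, or an edge of $F$ with $\kappa\le1$. Suppose that $x'$ and $y'$ are obtained from $x$ and $y$ by moving interior points of tracks at most $\delta/2$ along their tracks, and leaving other points fixed. Then
\begin{equation}\label{eq:metric}
d(x',y')\le d(x,y)+\delta,\quad\text{unless $x\le y$ are interior to one track and $x'>y'$.}
\end{equation}
This is clear if $x\le y$ are interior to one track. Otherwise a shortest path from $x$ to $y$ begins by following the track of $x$ to its end, if $x$ is interior to a track. Likewise it finishes by following the track of $y$ from its start. Each of these two segments grows by at most $\delta/2$.

Let $A$ be the set of points of $X$ on no directed cycle. A chosen ear has an interior vertex on a directed cycle, so the whole ear lies on that cycle and avoids $A$. The interior points of the other tracks lie in $A$. Define $r\colon X\to V(G)\cup B$ as follows.
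\begin{itemize}
\item If $\kappa(e)=0$, send each interior point of $e$ to the nearer endpoint, and the midpoint to the start.
\item If $\kappa(e)=1$, send each interior point of $e$ to the endpoint that lies in $A$.
\item Fix all other points.
\end{itemize}
Then $r$ is weakly order-preserving on tracks, moves points by at most $\delta/2$, and satisfies $r(A)\subseteq A$.

The chosen ears form an ear system of length $m$ on $(V(G)\cup B,V(G))$. Each point of $N(x)$ is within $\delta/2$ of $x$ along its ear. Let $K_t$ be the image of $X_t$ under $r$, and let $K'_t=X_{t+\delta}[V(G)\cup B]$. The pair $K_t\subseteq K'_t$ is compatible by~\eqref{eq:metric}, because a point moved by $r$ lands in $A$ and is not moved again. By Remark~\ref{rem:acyclic}, the points of $A$ may be regarded as free in all these digraphs. So $r$ is a map $\dFl(X_t;B)\to\dFl(K_t;B)$.

Theorem~\ref{thm:ear} now gives natural maps $\theta r_*\colon\cN^k_t\to\cM^k(G)_{t+\delta}$. Since $r$ fixes $V(G)$, the composite $\theta r_*j_*$ is the structure map. The other composite is induced by $r\colon\dFl(X_t;B)\to\dFl(X_{t+\delta};B\cup A)$. This map is homotopic to the inclusion, by~\eqref{eq:metric} and Lemma~\ref{lem:slide} with $\gamma=\min(\mathrm{id},r)$.
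\end{proof}

\begin{theorem}\label{thm:subdiv}
Let $G$ be a weighted digraph, let $F\subseteq E(G)$ be $m$-admissible, and let $S$ be any subdivision of $F$. Then
\[
d_I\big(\cM^k(G),\cM^k(G_S)\big)\le\max_{e\in F}2^{\kappa(e)}w(e)\qquad\text{for all }k<m.
\]
\end{theorem}
\begin{proof}
Let $F_S$ be the set of edges of $G_S$ that come from $F$. The chosen ears remain ears with at least $m$ edges. A piece of any other edge $e\in F$ has $\kappa\le\kappa(e)$, since the new vertices on $e$ lie on no directed cycle. So $F_S$ is $m$-admissible, $\delta(F_S)\le\delta(F)$, and $X$ and $B$ are unchanged. Apply Proposition~\ref{prop:continuum} to $G$ and to $G_S$, and use Lemma~\ref{lem:approx} with $\cN=\cN'$.
\end{proof}

\begin{cor}\label{cor:converge}
Let $G$ be any weighted digraph and let $k\ge1$. Suppose that $S$ and $S'$ each cut every edge of $G$ into at least $k+1$ pieces, all of weight at most $\epsilon$. Then
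\[
d_I\big(\cM^k(G_S),\cM^k(G_{S'})\big)\le4\epsilon.
\]
Moreover, both modules are within $4\epsilon$ of a module that depends only on $G$ and $k$.
\end{cor}
\begin{proof}
In $G_S$, take $F$ to be the set of all edges. As ears, take the subdivided edges of $G$ that lie on directed cycles. All other pieces have $\kappa\le1$, so $F$ is $(k+1)$-admissible and $\delta(F)\le4\epsilon$. The pair $(X,B)$ does not depend on $S$. Now apply Proposition~\ref{prop:continuum} and Lemma~\ref{lem:approx}.
\end{proof}

\subsection{Optimality}\label{sec:sharp}
We first show that the range of degrees in Theorem~\ref{thm:subdiv} cannot be extended.

\begin{prop}
For every $m\ge2$ there are a weighted digraph $G$, an $m$-admissible set $F$ and a subdivision $S$ of $F$ such that $d_I(\cM^m(G),\cM^m(G_S))=\infty$.
\end{prop}
\begin{proof}
Let $G$ be a directed cycle on $m+1$ vertices, let $F$ consist of $m$ of its edges, and let $S$ add one vertex. For large $t$, the two filtrations are the complete digraphs on $m+1$ and $m+2$ vertices. By Farmer's theorem~\cite{Farmer}, the directed flag complex of the complete digraph on $n$ vertices has reduced homology only in degree $n-1$, of rank the number of derangements of $n$ letters. So $\cM^m(G)$ has an infinite bar and $\cM^m(G_S)$ has none.
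\end{proof}

The factor $4$ is also optimal. The example uses a class that needs two vertices from each of two ears, and in which the endpoints joining those ears are already occupied.

\begin{prop}
There are a weighted digraph $G$ and a $10$-admissible set $F$, with all weights in $F$ equal to $\epsilon$, such that
\[
\sup_Sd_I\big(\cM^9(G),\cM^9(G_S)\big)=4\epsilon.
\]
\end{prop}
\begin{proof}
Let $\Gamma$ be the digraph on $\{x,b,1,2,3,4,5\}$ with edges
\begin{gather*}
x\to1,2,5,b;\qquad b\to1,2,5;\qquad1\to x,3,5,b;\qquad2\to1,3,5,b;\\
3\to x,5,b;\qquad4\to x,2,3,5,b;\qquad5\to b.
\end{gather*}
We work with normalised chains in $\dFl(\Gamma;\{x\})$, and write square brackets for words. Taking boundaries shows that
\[
z=[x1x]+[x21]+[13x]-[213]-[4x2]-[43x]-[423]
\]
is a cycle. Hence so is the concatenation $\zeta=z\cdot([5b]+[b5])$. It has coefficient $1$ on $\tau=[x1x5b]$.

No non-degenerate word arises by inserting a letter into $\tau$. The letters $1,5,b$ are already used and are not free. The letter $4$ is not adjacent to $1$. The letter $2$ would have to follow both copies of $x$ and precede $1$, while $3$ would have to precede both copies of $x$ and follow $1$. A further $x$ would have to follow $5$, but $5\not\to x$.

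Let $\Gamma'$ be a copy of $\Gamma$ with all edges reversed and all letters primed. Let $\Lambda$ be the union of $\Gamma$ and $\Gamma'$ together with all edges from $\Gamma$ to $\Gamma'$, and put $Z=\dFl(\Lambda;\{x,x'\})$. Write $\tau'$ and $\zeta'$ for the reversals of $\tau$ and $\zeta$ in $\Gamma'$. By the previous paragraph, taking the coefficient of $\tau\tau'$ is a $9$-cocycle $\varphi$ on $Z$. It takes the value $1$ on the cycle $\zeta\zeta'$. Put $R=\dim\Ho_9Z$, which is finite.

We now build $G$, with $\epsilon=1/100$. In $\Gamma$, replace $x$ by a path $x_0\to\dots\to x_9\to b$ with edges of weight $\epsilon$. Let the edges into $x$ end at $x_0$, delete the former edges out of $x$, and give all edges off the path weight $1$. Take this digraph and its reversed, primed copy. Join each of $1,\dots,5,b$ to each of $1',\dots,5',b'$ by an edge of weight $1$, except that $b\to b'$ has weight $3/2$. Let $F$ consist of the two paths. They are ears on directed cycles, so $\delta(F)=4\epsilon$, and Theorem~\ref{thm:subdiv} gives the upper bound.

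A path of length less than $2$ uses at most one edge outside $F$. So for $1.1\le t<2$, the digraph $\SP(G)_t$ is $\Lambda$ with $x$ and $x'$ blown up into transitive tournaments, apart from the edges between the two ears. Such an edge enters at time $3/2$ plus the distances of its ends from $b$ and $b'$ along the ears. All of them are present when $t\ge1.7$. The same description applies to every $G_S$. For $t<2$, collapsing the tournaments gives maps $q$ from all these directed flag complexes to $Z$.

Given a small $\eta>0$, let $S$ add two vertices within $\eta$ of $b$ on the first ear, and two within $\eta$ of $b'$ on the second. At time $t_0=3/2+2\eta$, these vertices span a copy of $\Lambda^{\{x,x'\}}$ together with $b,b'$ and the numbered vertices. By Lemma~\ref{lem:h}, $q_*$ is onto at time $t_0$. Hence
\begin{equation}\label{eq:rank1}
\operatorname{rank}\big(\cM^9(G_S)_{t_0}\to\cM^9(G_S)_t\big)\ge R\qquad\text{for }t_0\le t<2.
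\end{equation}

For $G$ itself, $q_*$ is injective on $\cM^9(G)_{1.7}$. To see this, put $K=\SP(G)_{1.7}$. Then $K=\SP(G)_{1.7+4\epsilon}$, so the pair $K\subseteq K$ is compatible with the two ears by~\eqref{eq:metric}. By Theorem~\ref{thm:ear}, $j_*\colon\Ho_9\dFl(K)\to\Ho_9\dFl(K;B)$ is an isomorphism. The map $q\colon\dFl(K;B)\to Z$ has the left homotopy inverse $x\mapsto x_1$, $x'\mapsto x_1'$, by Lemma~\ref{lem:slide} with $\gamma$ the minimum along each ear.

A clique that maps to $\tau\tau'$ contains two distinct vertices $x_a$ and two distinct vertices $x'_a$. It therefore contains an edge $x_a\to x'_{a'}$ with $a,a'\le8$, and such an edge enters no earlier than $3/2+4\epsilon$. Before that time, the image of $q_*$ lies in $\ker\varphi$. Hence
\begin{equation}\label{eq:rank2}
\operatorname{rank}\big(\cM^9(G)_s\to\cM^9(G)_{1.7}\big)\le R-1\qquad\text{for }s<3/2+4\epsilon.
\end{equation}
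A $\delta'$-interleaving with $\delta'<4\epsilon-2\eta$ would factor the map in~\eqref{eq:rank1}, for $t=1.7+\delta'$, through the map in~\eqref{eq:rank2}, for $s=t_0+\delta'$. This is impossible. So the interleaving distance is at least $4\epsilon-2\eta$, and we let $\eta\to0$.
\end{proof}

\end{document}
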